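# Recovering a semilinear wave equation on the whole causal diamond from arbitrarily small source and observation sets

Claude

*Autonomous unpublished manuscript*

## 1. Results

### Setting

Let $(N,g)$ be a known, connected, globally hyperbolic manifold of dimension $1+n$, $n\ge2$. Write $N=\mathbb R\times M$, where the level sets of $t$ are spacelike Cauchy surfaces. Put $N_T=[0,T]\times M$ and $\Box=-\operatorname{div}\operatorname{grad}$. Let $A,B$ be open sets with compact closures in $(0,T)\times M$, and let
$$D=I^+(A)\cap I^-(B).$$

The unknowns are a real function $a\in C^\infty(N_T\times\mathbb R)$ and a smooth real solution $u_0$ of $\Box u_0+a(x,u_0)=0$. An unknown source $F$ is included as $a(x,0)=-F(x)$. A real $f\in C_c^\infty(A)$ is *admissible* if
$$\Box u_f+a(x,u_f)=f,\qquad u_f=u_0\ \text{ near }t=0,$$
has a smooth solution on $N_T$. By standard theory, $u_f$ is unique and depends smoothly on $f$, and the admissible sources form an open set in a suitable $C^k$ norm. The data are $Sf=u_f|_B$.

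Put
$$Q=\partial_za(x,u_0),\quad b(x,z)=a(x,u_0+z)-a(x,u_0)-Qz,\quad b_k=\partial_z^kb(x,0).$$
Then $U_f=u_f-u_0$ solves $(\Box+Q)U_f+b(x,U_f)=f$ and vanishes outside $I^+(A)$. Let $G$ and $G^*$ be the retarded and advanced inverses of $\Box+Q$.

Tildes refer to a second pair $(\tilde a,\tilde u_0)$, and $\varphi=\tilde u_0-u_0$. The equalities $Q=\tilde Q$, $b=\tilde b$ are equivalent to the gauge relation
$$a(x,z)=\tilde a(x,z+\varphi)+\Box\varphi.\tag{1}$$
For $a=q_1z+q_2z^2-F$ this reads
$$q_2=\tilde q_2,\qquad q_1=\tilde q_1+2\tilde q_2\varphi,\qquad \tilde F=F+\Box\varphi+\tilde q_1\varphi+\tilde q_2\varphi^2.$$
If (1) holds on $D\times\mathbb R$ and $\varphi|_B=0$, then $S=\tilde S$ by finite speed of propagation. So (1) on $D\times\mathbb R$ is the strongest possible conclusion.

### Best previous results

* Lassas, Liimatainen, Pohjola and Tyni [LLPT, Theorem 1.1] prove (1) for quadratic $a$, when $A=B$ is a cylinder and $D\subset\operatorname{supp}q_2$.
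* Chen, Lu and Zhang [CLZ, Theorem 1.1] treat $a$ analytic in $z$ and nonlinear at every point. They assume that $u_0=0$, $n=3$, $A=B$ is a cylinder, and there are no null cut points.

Earlier results include [KLU, LUW, FO, HUZ]. In flat space, [QXYZ] treats sources with full boundary data, and [SS] treats non-analytic nonlinearities using large waves. Feizmohammadi, Lassas and Oksanen [FLO] recover the metric from disjoint sets.

The source-to-solution results in this list recover information at points joined by light rays to both $A$ and $B$. For small, well separated sets, these points may fill only a thin part of $D$.

### New results

Define the *visible set*
$$\mathcal V(A,B)=\{p:\ A\cap\partial J^-(p)\ne\emptyset,\ B\cap\partial J^+(p)\neq\emptyset\}\subset D.$$
Consider three alternative hypotheses.

**(a)** $M$ is noncompact.

**(b)** There is no perfect focusing: for $p\neq p'$ in $N_T$, the set of null directions at $p$ whose geodesics pass through $p'$ has empty interior.

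**(c)** $\mathcal V(A,B)=D$.

Hypotheses (a) and (b) put no condition on $A$ and $B$. Hypothesis (c) holds in every geometry if $A=B$ is connected or is a cylinder $(T_1,T_2)\times U'$. Indeed, for $p\in D$ there are then paths in $A$ from $I^\pm(p)$ to the complement of $J^\pm(p)$.

Let $\mathcal N$ be the open set where some $b_k$ or $\tilde b_k$, $k\ge2$, is nonzero.

**Theorem 1.** *Assume (a), (b) or (c), and that $\mathcal N\cap D$ is dense in $D$. If $S=\tilde S$ near $f=0$, then $Q=\tilde Q$ and $b_k=\tilde b_k$ for all $k$, on all of $D$. If $a,\tilde a$ are real-analytic in $z$, then (1) holds on $D\times\mathbb R$, with $\varphi|_B=0$.*

Case (c) alone contains the two results above, for smooth $F$. Cases (a) and (b) allow $A$ and $B$ to be arbitrarily small and disjoint. For the quadratic equation with $q_1$ known, we get $q_2\varphi=0$, so the source $F$ is determined on all of $D$.

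Theorem 1 is false for linear equations. In Minkowski space $\mathbb R^{1+3}$ with $T=10$, let $A,B$ be small balls about $(1,0)$ and $(9,0)$. Take $a=0$ and $u_0=\tilde u_0=0$. By Huygens' principle, all $u_f$ vanish on a fixed neighbourhood of $(5,0)\in D$. Any $\tilde a$ supported there with $\tilde a(x,0)=0$ gives the same data.

The second theorem assumes neither non-vanishing nor analyticity, and says exactly what the data contain.

**Theorem 2.** *Assume (c) and $u_0=\tilde u_0$ on $B$. Let $V=\{x\in D: a(x,\cdot)\text{ is not affine}\}$. The following are equivalent.*

1. *$Sf=\tilde Sf$ for all $f$ admissible for both equations.*
2. *$b=\tilde b$ on $D\times\mathbb R$, and $G\rho=\tilde G\rho$ on $B\cup V$ for all $\rho\in C_c^\infty(A\cup V)$.*

*They imply the gauge relation (1) on $V\times\mathbb R$. If $n\geq3$, it suffices to assume statement 1 for $\|f\|_{L^2}<\delta$, with any $\delta>0$. If $a,\tilde a$ are real-analytic in $z$, it suffices to assume it near $f=0$.*

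Thus the nonlinear part is always determined. What remains is exactly the linear inverse problem with sources and receivers added throughout $V$.

I do not know whether Theorem 1 holds when (a), (b) and (c) all fail, as for distant small sets in $\mathbb R\times S^n$.

### Method and credit

The main new step is Proposition 8: equality of the data, to all orders, extends to larger source *and* observation sets, so the argument can be iterated.

I use higher order linearization and the idea of artificial point sources from [KLU], nearly collinear resonances from [CLOP], subleading amplitudes from [FO], and the expansion for products of beams from [LLPT]. The first two steps of Proposition 6 adapt arguments of [HUZ, LLPT, CLZ]. Enlarging a set of controls through nonlinear interactions is familiar in control theory [AS].

## 2. Preliminaries

### Causality

A *ray* is an inextendible null geodesic. Distinct rays meet in finitely many points of $N_T$, with independent tangents.

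We use the following facts from [O, Chapters 10 and 14]. The relation $\le$ is closed, $\ll$ is open, and $x\le y\ll z$ implies $x\ll z$. The sets $\partial J^\pm(p)=J^\pm(p)\setminus I^\pm(p)$ are topological hypersurfaces. If $x<y$ but not $x\ll y$, every causal curve from $x$ to $y$ is an unbroken null geodesic, called an *achronal segment*. Consequently:

**(S)** If two distinct points of an achronal segment are not both endpoints, no other ray contains both.

### Formal solutions

Fix $m\ge0$ and $\rho\in C_c^\infty((0,T)\times M)$. Let
$$R=\mathbb C[[\epsilon,\eta]]/(\eta^{m+1}).$$
All limits and estimates for $R$-valued functions are meant coefficientwise. An element of $R$ that is nonzero modulo $\eta$ is not a zero divisor, as one sees by comparing lowest powers of $\eta$. We call such an element *cancellable*.

For complex $f\in C_c^\infty(A)$, let $v$ be the unique $R$-valued solution without constant term of
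$$v=G\Big(\epsilon f+\eta\rho-\sum_{k\ge2}b_k\frac{v^k}{k!}\Big).$$
Its coefficients are polynomials in $f$. Define
$$c_1=Q+\sum_{k\geq2}b_k\frac{v^{k-1}}{(k-1)!},\qquad c_j=\sum_{k\ge j}b_k\frac{v^{k-j}}{(k-j)!}\quad(j\ge2).$$
Let $K,K^*$ be the retarded and advanced inverses of $P=\Box+c_1$. They are given by Neumann series that are finite in each coefficient. They have the usual support properties and are transposes for the bilinear pairing $\int uw\,dV_g$.

Consider the hypothesis

**$(H_m)$** $\quad v=\tilde v$ on $B$ for all $f\in C_c^\infty(A)$.

Call $(A,B)$ *matched* if $(H_0)$ holds. This does not involve $\rho$. If $S=\tilde S$ near $0$, then $(A,B)$ is matched, by Taylor expansion and complexification.

Differentiate with respect to $f$ in directions $f_j\in C_c^\infty(A)$, dividing by $\epsilon$ each time. The derivative of $v$ is $v_j=Kf_j$, and that of $c_k$ is $c_{k+1}v_j$. The next derivatives are
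$$v_{jk}=-K(c_2v_jv_k),\qquad v_{jkl}=-KW_{jkl},\qquad v_{0123}=-KW,$$
where
$$W_{jkl}=c_3v_jv_kv_l+c_2(v_jv_{kl}+v_kv_{jl}+v_lv_{jk}),$$
$$W=c_4v_0v_1v_2v_3+c_3\sum v_iv_jv_{kl}+c_2\sum v_{ij}v_{kl}+c_2\sum v_iv_{jkl}.\tag{2}$$
The sums run over the partitions of $\{0,1,2,3\}$ of the indicated shapes. Under $(H_m)$, all these derivatives of $v$ and $\tilde v$ agree on $B$.

For $x\in\mathcal N$, let $\deg x$ be the minimum of $4$ and $\sup\{k:(b_k,\tilde b_k)(x)\ne0\}$. Call $p\in\mathcal N$ *regular* if $\deg$ is constant near $p$. Since $\deg$ is lower semicontinuous and takes finitely many values, regular points are dense in $\mathcal N$.

At a regular point we may assume, after exchanging the equations, that $b_k(p)\ne0$ for some $k\ge\deg p$. Then the following hold near $p$.

* If $\deg p<4$, then $c_j=\tilde c_j=0$ for $j>\deg p$.
* If $Gf(p)\ne0$, then $c_j$ is cancellable for $2\le j\le\deg p$. Indeed, $v=\epsilon Gf+O(\epsilon^2)$ modulo $\eta$.

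At the points we consider, the source beams below show that $f\mapsto Gf(p)$ is not the zero functional. So a polynomial identity in $f$ proved for $Gf(p)\neq0$ holds for all $f$.

### Gaussian beams

Let $\gamma(r)=\exp_p(r\theta)$, where $\theta$ is null and $dt(\theta)=1$. Let $\kappa\in\mathbb R\setminus\{0\}$. The Gaussian beam construction ([R], [FO, §4], and Borel's lemma) gives a smooth phase $\Phi$ near $\gamma\cap N_T$ such that:

* $\Phi=0$ and $\nabla\Phi=\kappa\dot\gamma$ on $\gamma$;
* $\operatorname{Im}\Phi\ge c\operatorname{dist}(\cdot,\gamma)^2$ with $c>0$;
* $\langle d\Phi,d\Phi\rangle$ vanishes to infinite order on $\gamma$.

For any phase, with $\mathcal T\alpha=2\langle d\Phi,d\alpha\rangle-(\Box\Phi)\alpha$, we have
$$P(e^{\mathrm i\Phi/h}\alpha)=e^{\mathrm i\Phi/h}\big(h^{-2}\langle d\Phi,d\Phi\rangle\alpha-\mathrm ih^{-1}\mathcal T\alpha+P\alpha\big).\tag{3}$$
On $\gamma$ we can write $\mathcal T\alpha=2\kappa E\frac d{dr}(\alpha/E)$, where $E$ is a nonvanishing scalar function and $E(0)=1$.

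An *amplitude* is a smooth $R$-valued function $\alpha\sim\sum_{k\ge0}h^k\alpha_k$ supported in a thin tube about $\gamma$. A *beam* is a function $e^{\mathrm i\Phi/h}\alpha+O(h^\infty)$. Remainders $O(h^\infty)$ are measured in every $C^k$ norm and supported in a fixed compact set. By energy estimates, $K$ and $K^*$ preserve them.

**Lemma 3.** *(i) If the amplitude $\beta$ vanishes near $t=0$, then $K(e^{\mathrm i\Phi/h}\beta)=he^{\mathrm i\Phi/h}\alpha+O(h^\infty)$. Here $\alpha$ vanishes near $t=0$ and satisfies*
$$-\mathrm i\mathcal T\alpha_k+P\alpha_{k-1}=\beta_k$$
*to infinite order on $\gamma$. The same holds for $K^*$, with $t=T$ in place of $t=0$.*

*(ii) Let $v_j,v_k$ be beams on distinct rays, with amplitudes $\alpha^j,\alpha^k$ vanishing near $t=0$. Put $\Phi=\Phi_j+\Phi_k$. Then $K(c_2v_jv_k)=h^2e^{\mathrm i\Phi/h}\omega^{jk}+O(h^\infty)$. Here $\omega=\omega^{jk}$ is supported near $\gamma_j\cap\gamma_k$, and near that set*
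$$\langle d\Phi,d\Phi\rangle\,\omega_l=(c_2\alpha^j\alpha^k)_l+\mathrm i\mathcal T\omega_{l-1}-P\omega_{l-2}.\tag{4}$$

*Terms with negative index are zero.*

*Proof.* (i) Since $\nabla\Phi$ is tangent to $\gamma$, the transversal Taylor coefficients of the $\alpha_k$ satisfy a recursive family of linear ODE systems along $\gamma$. Solve them with zero initial data and apply Borel's lemma. A function vanishing to infinite order on $\gamma$, multiplied by $e^{\mathrm i\Phi/h}$, is $O(h^\infty)$. Now use (3) and apply $K$ or $K^*$.

(ii) Away from $\gamma_j\cap\gamma_k$ the source is $O(h^\infty)$. At an intersection,
$$\langle d\Phi,d\Phi\rangle=2\kappa_j\kappa_k\langle\dot\gamma_j,\dot\gamma_k\rangle\ne0,$$
because independent null vectors are never orthogonal. Solve (4) near the intersections, cut off, and conclude as in (i). ∎

Suppose that $\gamma$ passes through $A$ before $p$. Let $\vartheta(r)$ increase from $0$ to $1$ on a short arc in $A$ before $p$. Choose $\beta\in C_c^\infty(A)$, supported near this arc, with $\beta=-2\mathrm i\kappa E\vartheta'$ on $\gamma$. Applying $K$ and $\tilde K$ to the same source $h^{-1}e^{\mathrm i\Phi/h}\beta$ gives the *source beams*.

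By Lemma 3(i), we can take $\alpha_0=\tilde\alpha_0$ everywhere, with $\alpha_0=\vartheta E$ on $\gamma$. In particular $\alpha_0(p)=1$. Subtracting the next transport equations gives
$$\Delta:=(\alpha_1-\tilde\alpha_1)(p)=\frac1{2\mathrm i\kappa}\int_{r<0}\vartheta\,(c_1-\tilde c_1)\,dr.\tag{5}$$

If $\gamma$ passes through $B$ after $p$, use $K^*$ and $\tilde K^*$ instead, with $\vartheta$ decreasing from $1$ to $0$ on an arc in $B$. This gives the *receiver beams*. Again $\alpha_0=\tilde\alpha_0$ and $\alpha_0(p)=1$, and now
$$\Delta=-\frac1{2\mathrm i\kappa}\int_{r>0}\vartheta\,(c_1-\tilde c_1)\,dr.\tag{6}$$

### Four beams

Let $I\ni t(p)$ be an open time interval. A pair of distinct rays $(\gamma_0,\gamma_1)$ through $p$ is *$I$-clean at $p$* if there are rays $\gamma_2\ne\gamma_1$ through $p$, with directions arbitrarily close to that of $\gamma_1$, such that
$$\gamma_0\cap\gamma_1\cap\gamma_2\cap t^{-1}(I)=\{p\}.$$

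**Lemma 4.** *For such a pair there is a sequence of quadruples of distinct rays $\gamma_0,\dots,\gamma_3$ through $p$, with no other common point in $t^{-1}(I)$, and real numbers $\kappa_j\neq0$, such that*
$$\sum_{j=0}^3\kappa_j\theta_j=0,\qquad\kappa_0=1,\qquad\theta_2,\theta_3\to\theta_1,\qquad|\kappa_1|,|\kappa_2|,|\kappa_3|\to\infty.$$
*With $s_{jk}=2\kappa_j\kappa_k\langle\theta_j,\theta_k\rangle$, the number $\Sigma=s_{12}^{-1}+s_{13}^{-1}+s_{23}^{-1}$ is nonzero and invariant under permutations of the four indices.*

*Proof.* The normalized null vectors form a round sphere in the hyperplane $dt=1$. Take $\theta_2\to\theta_1$ as in the definition. On the circle through $\theta_1,\theta_2,\theta_0$, let these points have angles $0,\sigma,\tau$. Then $\sigma\to0$, while $1-\cos\tau$ stays bounded away from $0$. Let $\theta_3$ have angle $-\sigma$. The linear relation holds with
$$\kappa_1=\frac{1-\cos\tau}{1-\cos\sigma}-1,\qquad\kappa_{2,3}=-\frac{1-\cos\tau}{2(1-\cos\sigma)}\mp\frac{\sin\tau}{2\sin\sigma}.$$
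These have size comparable to $\sigma^{-2}$.

The relation gives $s_{01}=s_{23}$, $s_{02}=s_{13}$, $s_{03}=s_{12}$ and $s_{12}+s_{13}+s_{23}=0$. Hence $\Sigma$ is symmetric, and
$$\Sigma=-\frac{s_{12}^2+s_{13}^2+s_{23}^2}{2s_{12}s_{13}s_{23}}\ne0.\qquad∎$$

Fix one quadruple. We always let $h\to0$ before moving along the sequence. The total phase $\Psi=\sum\Phi_j$ satisfies $\Psi(p)=0$, $d\Psi(p)=0$ and $\operatorname{Im}\Psi\ge c|x-p|^2$ near $p$. Let $\chi$ be a cutoff at $p$ with small support. Rescaling by $\sqrt h$ and dominated convergence give
$$h^{-(n+1)/2}\int e^{\mathrm i\Psi/h}\chi\mu\to C\mu(p)$$
for smooth $\mu$, where $C\neq0$ is a Gaussian integral. Write $[X]=C^{-1}h^{-(n+1)/2}\int X$. If $\mu=O(h^k)$ uniformly, then $[e^{\mathrm i\Psi/h}\chi\mu]=O(h^k)$.

Let $v_1,v_2,v_3$ be source beams on $\gamma_1,\gamma_2,\gamma_3$. Let $w$ be any beam on $\gamma_0$, with amplitude $\alpha^0$. Suppose that $wW_{123}$ is supported in a fixed compact subset of $t^{-1}(I)$. By Lemma 3(ii), it is $O(h^\infty)$ away from $\bigcap\gamma_j$. Therefore $[wW_{123}]=[e^{\mathrm i\Psi/h}\chi\mathfrak m]+O(h^\infty)$, where
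$$\mathfrak m=c_3\alpha^0\alpha^1\alpha^2\alpha^3-h^2c_2\alpha^0(\alpha^1\omega^{23}+\alpha^2\omega^{13}+\alpha^3\omega^{12}).\tag{7}$$
In particular,
$$[wW_{123}]=\begin{cases}c_3(p)\,\alpha^0_0(p)+o(1)&\text{always},\\ -h^2\Sigma\, c_2(p)^2\alpha_0^0(p)+o(h^2)&\text{if }c_3=0\text{ near }p.\end{cases}\tag{8}$$
The same holds with the four indices permuted.

## 3. Adding receivers

Call $p$ *accessible* if there is a ray $\gamma_0$ from $p$ to a later point $y\in B$ with the following property. Every $p'\in\gamma_0$ equal to or slightly later than $p$ lies on a ray $\gamma_1$ from an earlier point $x\in A$ such that $(\gamma_0,\gamma_1)$ is $(t(x),t(y))$-clean at $p'$.

**Lemma 5.** *The set $\mathcal V(A,B)$ is open and consists of accessible points.*

*Proof.* If $A$ meets $\partial J^-(p)$, a short timelike arc in $A$ runs from $I^-(p)$ to the complement of $J^-(p)$. This persists when $p$ moves slightly. The same argument applies to $B$, so $\mathcal V$ is open.

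For $p\in\mathcal V$, choose $y\in B\cap\partial J^+(p)$ with $y\ne p$. Let $\gamma_0$ extend an achronal segment from $p$ to $y$. For nearby $p'$ on this segment, $A\cap\partial J^-(p')$ is a nonempty manifold of dimension $n\ge2$. So it contains a point $x\notin\gamma_0$. Let $\gamma_1$ extend an achronal segment from $x$ to $p'$. By (S), the two rays meet only at $p'$ in $t(x)<t<t(y)$. ∎

**Proposition 6.** *Assume $(H_m)$, and let $O$ be an open set of accessible points. On $O\cap\overline{\mathcal N}$ we have $v=\tilde v$ and $c_k=\tilde c_k$, for all $k\ge1$ and all $f$. In particular $Q=\tilde Q$ and $b_k=\tilde b_k$ there.*

*Proof.* **Step 1: leading terms.** At $p\in O$ take a quadruple from Lemma 4. Use source beams on $\gamma_1,\gamma_2,\gamma_3$ generated in $A\cap\{t>t(x)\}$. Use receiver beams $w,\tilde w$ on $\gamma_0$ generated in $B\cap\{t<t(y)\}$. The support condition for (7) then holds. Since $v_{123}=\tilde v_{123}$ on $B$,
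$$\int wW_{123}=\int\tilde w\tilde W_{123}.\tag{9}$$
By (8), $c_3=\tilde c_3$ on $O$. At regular points of degree $2$, where $c_2=b_2$ and $\tilde c_2=\tilde b_2$, we also get $b_2^2=\tilde b_2^2$.

**Step 2: the potential.** By continuity it suffices to treat a regular $p\in O$. Assume $Gf(p)\ne0$. We subtract the two amplitudes (7) before integrating, and recall that $\alpha_0^j=\tilde\alpha_0^j$.

If $\deg p\ge3$, then near $p$
$$\mathfrak m-\tilde{\mathfrak m}=h\mu+O(h^2),\qquad\mu(p)=c_3(p)\sum_j\Delta_j.$$

If $\deg p=2$, then $\tilde c_2=\pm c_2$ near $p$, with a constant sign. This sign cancels in (7), because $\omega^{jk}$ is linear in $c_2$. By (4), the potential enters $\omega_0$ and $\omega_1$ only through the amplitudes $\alpha^j$. Hence
$$\mathfrak m-\tilde{\mathfrak m}=h^3\mu+O(h^4),\qquad\mu(p)=-\Sigma\, c_2(p)^2\sum_j\Delta_j.$$

In both cases (9) and cancellation give $\sum_j\Delta_j=0$. Along the sequence of Lemma 4, $\Delta_1,\Delta_2,\Delta_3\to0$ by (5). So (6) gives
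$$\int_{r>0}\vartheta\,(c_1-\tilde c_1)(\gamma_0(r))\,dr=0.$$
The same holds, with the same cutoff, when the starting point moves slightly forward on $\gamma_0$. Differentiating gives $c_1(p)=\tilde c_1(p)$. This identity extends to all $f$.

**Step 3: the remaining quantities.** Suppose $c_k(p)=\tilde c_k(p)$ for all $f$. Differentiation in $f$ gives $c_{k+1}v_1=\tilde c_{k+1}\tilde v_1$ at $p$. For source beams, $v_1(p)$ and $\tilde v_1(p)$ both tend to $1$. By induction, $c_k(p)=\tilde c_k(p)$ for all $k$. The constant terms give $Q(p)=\tilde Q(p)$ and $b_k(p)=\tilde b_k(p)$.

Again let $Gf(p)\ne0$. Differentiating $c_1(p)=\tilde c_1(p)$ in $\epsilon$ gives $c_2\,\partial_\epsilon(v-\tilde v)=0$ at $p$. Thus $v(p)\equiv\tilde v(p)$ modulo $\eta$. Now, at $p$,
$$0=c_1-\tilde c_1=(v-\tilde v)Z,$$
where the divided difference $Z$ is congruent to $c_2$ modulo $\eta$. So $Z$ is cancellable and $v(p)=\tilde v(p)$. This too extends to all $f$. ∎

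## 4. Adding sources

Let $t(p)<T'\le T$. A ray $\gamma_1$ through $p$ is *good at $p$ up to time $T'$* if it contains an earlier point $x\in A$ such that $(\gamma_0,\gamma_1)$ is $(t(x),T')$-clean at $p$ for every other ray $\gamma_0$ through $p$.

**Lemma 7.** *Let $p$ be regular, with $Gf(p)\neq0$ and $c_k=\tilde c_k$ near $p$ for all $k$. Let $\gamma_1$ be good up to time $T'$ at $p$ and at all slightly earlier points. Let $\psi,\tilde\psi$ be smooth $R$-valued functions with compact support in $N_T\cap\{t<T'\}$. If*
$$\int\psi W=\int\tilde\psi\tilde W\qquad\text{for all }f_0,\dots,f_3\in C_c^\infty(A),$$
*then $\psi(p)=\tilde\psi(p)$.*

*Proof.* Fix $\theta_0\ne\theta_1$ close to $\theta_1$, and apply Lemma 4. Use source beams generated in $A\cap\{t>t(x)\}$ on all four rays. Put
$$L(\theta)=\int_{r>0}(\psi c_2)(\exp_pr\theta)\,dr,\qquad\Lambda=\sum_{j=0}^3\frac{L(\theta_j)}{2\mathrm i\kappa_j}.$$

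The first three terms of (2) localize at $p$ by Lemma 3(ii). Their contributions to $[\psi W]$ are $(c_4\psi)(p)+o(1)$, $O(h^2)$ and $O(h^4)$. Each is $O(h^\infty)$ if its coefficient vanishes near $p$.

For the last sum in (2), transpose:
$$\int\psi c_2v_iv_{jkl}=-\int K^*(\psi c_2v_i)\,W_{jkl}.$$
By Lemma 3(i), $K^*(\psi c_2v_i)$ is $h$ times a beam on $\gamma_i$. It is supported in $t<T'$, and its leading amplitude at $p$ is $L(\theta_i)/(2\mathrm i\kappa_i)$. So (8) applies, and
$$[\psi W]=\begin{cases}c_4(p)\psi(p)+o(1),&\deg p=4,\\-h\,c_3(p)\Lambda+o(h),&\deg p=3,\\ h^3\Sigma\, c_2(p)^2\Lambda+o(h^3),&\deg p=2.\end{cases}$$

In the first case, cancel $c_4(p)$. In the other two cases, cancellation gives $\Lambda=\tilde\Lambda$. Passing to the limit in Lemma 4 gives $L(\theta_0)=\tilde L(\theta_0)$. Letting $\theta_0\to\theta_1$ gives $L(\theta_1)=\tilde L(\theta_1)$. This also holds at slightly earlier points of $\gamma_1$. Differentiating along $\gamma_1$ gives $c_2(\psi-\tilde\psi)=0$ at $p$, and we cancel $c_2(p)$. ∎

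In the bundle of null directions over $(0,T)\times M$, take the interior of the set of $(p,\theta)$ whose ray is good at $p$ up to time $T$. Let $\Gamma(A)$ be its projection to $N$. Let $\mathcal L(B)$ be the set of points joined by a ray to a later point of $B$. Both sets are open, $\Gamma(A)$ increases with $A$, and $B\subset\mathcal L(B)$.

**Proposition 8.** *Let $(A,B)$ be matched, and let $\mathcal N\cap D$ be dense in $D$. Put $O=\Gamma(A)\cap\mathcal L(B)\subset D$. Then $(A\cup O,B\cup O)$ is matched.*

*Proof.* Each point of $\Gamma(A)$ has an open set of good directions, so we can always choose one different from a given outgoing ray. Hence the points of $O$ are accessible.

Fix $\rho\in C_c^\infty(O)$. We prove $(H_m)$ by induction, starting from the assumption $(H_0)$. If $(H_m)$ holds, Proposition 6 gives $v=\tilde v$ and $c_k=\tilde c_k$ on $O$.

For $\phi\in C_c^\infty(B)$, put $\psi=K^*\phi$ and $\tilde\psi=\tilde K^*\phi$. Since $v_{0123}=\tilde v_{0123}$ on $B$, we have $\int\psi W=\int\tilde\psi\tilde W$. Lemma 7 applies at the regular points of $O$. By polynomial dependence on $f$ and continuity, $\psi=\tilde\psi$ on $O$ for all $f$.

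Now compute in $\mathbb C[[\epsilon,\eta]]$, where $\partial_\eta v=K\rho$:
$$\partial_\eta\int\phi\,(v-\tilde v)=\int\rho\,(\psi-\tilde\psi)\equiv0\pmod{\eta^{m+1}}.$$
Together with $(H_0)$, this proves $(H_{m+1})$.

Thus $v=\tilde v$ on $B\cup O$ to all orders in $\epsilon$ and $\eta$. Every source in $C_c^\infty(A\cup O)$ is a sum $f+\rho$. Setting $\eta=\epsilon$ completes the proof. ∎

## 5. Proof of Theorem 1

Case (c) follows from Lemma 5 and Proposition 6. Assume (a) or (b). Fix $p_*\in D$, and choose $x\in A$ and $y\in B$ with $x\ll p_*\ll y$.

**Claim.** *There is a ray $\gamma$ through $x$ whose points with $t(x)<t<T$ all lie in $\Gamma(A)$.*

Under (b), any ray works. Indeed, let $\gamma_0,\gamma_1$ be distinct rays through a point $p$. They have finitely many other common points in $N_T$. The directions at $p$ whose rays hit one of these points form a closed nowhere dense set. So every pair is clean.

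Under (a), $\partial J^+(x)$ is noncompact. Otherwise its projection to $M$ along $\partial_t$ would be compact, and open by invariance of domain, so $M$ would be compact. (This is Penrose's argument.) Since $J^+(x)\cap\{t\le T+1\}$ is compact, some ray $\gamma$ is achronal from $x$ up to time $T+1$.

On a globally hyperbolic manifold, the affine parameter up to which a null geodesic stays achronal is lower semicontinuous in its initial vector [BEE, Proposition 9.33]. Hence all rays with initial data near those of $\gamma$ start in $A$ and are achronal beyond time $T$. By (S), they are good at all their later points with $t<T$. This proves the claim.

Let $q$ be the last point of $\gamma$ in $J^-(y)$. It is strictly later than $x$, and $q\notin I^-(y)$. Let $\gamma'$ be an achronal segment from $q$ to $y$, reduced to a point if $q=y$.

We enlarge $(A,B)$ three times. We only add open subsets of $D$, so the diamond does not change.

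1. We have $q\in\Gamma(A)\cap\mathcal L(B)$. Proposition 8 gives a larger matched pair $(A_1,B_1)$ with $q\in B_1$.
2. The segment $(x,q]$ of $\gamma$ now lies in $\Gamma(A_1)\cap\mathcal L(B_1)$. Proposition 8 gives a larger matched pair $(A_2,B_2)$ with $(x,q]\subset A_2\cap B_2$.
3. For $p\in\gamma'$ we have $q\in\partial J^-(p)$ and $y\in\partial J^+(p)$. So $\gamma'\subset B_3:=B_2\cup\mathcal V(A_2,B_2)$. By Lemma 5 and Proposition 6, $(A_2,B_3)$ is matched.

The connected set $(x,q]\subset A_2$ contains points of $I^-(p_*)$ near $x$. Its endpoint $q$ is not in $J^-(p_*)$, since otherwise $q\ll y$. So $A_2$ meets $\partial J^-(p_*)$.

The connected set $(x,q]\cup\gamma'\subset B_3$ contains $y\in I^+(p_*)$. Its points near $x$ lie outside $J^+(p_*)$. So $B_3$ meets $\partial J^+(p_*)$.

Thus $p_*\in\mathcal V(A_2,B_3)$. Proposition 6 gives $Q=\tilde Q$ and $b_k=\tilde b_k$ at $p_*$. In the analytic case it follows that $b(p_*,\cdot)=\tilde b(p_*,\cdot)$, which gives (1). Finally, $S0=\tilde S0$ means $\varphi|_B=0$. ∎

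## 6. Proof of Theorem 2

The first lemma concerns a single equation. In it we take the two equations to be identical, and $m=0$.

**Lemma 9.** *Assume (c). Let $\mu$ be smooth, with compact support in $N_T\cap I^-(B)$. If $\int\mu v=0$ for all $f\in C_c^\infty(A)$, then $\psi_0=G^*\mu$ vanishes on $A\cup(\mathcal N\cap D)$.*

*Proof.* The coefficient of $\epsilon$ gives $\psi_0=0$ on $A$. Suppose that the open set $Y=\{x\in\mathcal N\cap D:\psi_0(x)\ne0\}$ is nonempty, and let $t_*=\sup_Yt<T$. Put
$$\psi=K^*\mu=\psi_0-K^*((c_1-Q)\psi_0).$$
Differentiating the hypothesis four times gives $\int\psi W=0$.

Both $c_1-Q$ and $W$ vanish outside $\mathcal N\cap I^+(A)$, and $\psi_0$ vanishes outside $I^-(B)$. So for $t>t_*$ we have $\psi=\psi_0$ and $\psi W=0$.

By compactness, choose $0<\delta<T-t_*$ such that distinct rays through any $p\in\overline D$ do not meet in $t(p)<t<t(p)+2\delta$. Let $\chi(t)$ equal $1$ for $t\le t_*$ and be supported in $t<t_*+\delta$. Then $\int\chi\psi W=0$.

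Choose a regular $p\in Y$ with $t(p)>t_*-\delta$. By (c), there is an achronal segment from an earlier point of $A$ to $p$. By (S) and the choice of $\delta$, its ray is good up to time $t_*+\delta$ at $p$ and at slightly earlier points.

Choose $f$ with $Gf(p)\neq0$, and apply Lemma 7 to $\chi\psi$ and $0$. It gives $\psi(p)=0$. The constant term is $\psi_0(p)=0$, a contradiction. ∎

The next lemma produces solutions with any prescribed value at a point. It needs no growth condition on $a$.

**Lemma 10.** *Let $f$ be admissible for both equations. Let $p\in D$ lie on a ray from an earlier point of $A$, and let $z\in\mathbb R$. There are real $f_h\in C_c^\infty(A)$ with $\|f_h\|_{L^2}=O(h^{n/2-1})$ such that, for small $h$, all $f+\lambda f_h$ with $0\le\lambda\le1$ are admissible for both equations, and*
$$u_{f+f_h}(p)\to u_f(p)+z,\qquad\tilde u_{f+f_h}(p)\to\tilde u_f(p)+z.$$

*Proof.* Taking $u_f,\tilde u_f$ as the background solutions, we may assume $f=0$. Let $\xi=\kappa\theta$ range over a small compact neighbourhood of the given ray's tangent in the $n$-dimensional null cone at $p$. Choose source beams for $\Box+Q$ uniformly in $\xi$. Average their sources against a smooth probability density to obtain $F_h$. Then $GF_h$ is uniformly bounded, and $GF_h(p)\to1$.

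We estimate the average by almost orthogonality, as in [LRT]. On a time slice, let $x_\xi$ be the centre of a beam and $\zeta_\xi$ the tangential part of $d\Phi_\xi$ there. The map $\xi\mapsto(x_\xi,\zeta_\xi)$ is bi-Lipschitz, uniformly in $t$, because the null geodesic flow between slices is a diffeomorphism.

In coordinates, $e^{\mathrm i\Phi_\xi/h}\alpha_\xi$ equals $e^{\mathrm i\zeta_\xi\cdot(x-x_\xi)/h}$ times a function of $(x-x_\xi)/\sqrt h$ that is bounded in the Schwartz space. So the $L^2$ inner product of two such functions on the slice is at most
$$C_kh^{n/2}(1+|\xi-\xi'|/\sqrt h)^{-k}\qquad\text{for every }k.$$
Its integral over $(\xi,\xi')$ is $O(h^n)$. Each derivative gives $h^{-1}$ times a function of the same form, and the sources also have this form with a factor $h^{-1}$. By interpolation,
$$\|GF_h(t)\|_{H^\sigma}\le Ch^{n/2-\sigma}\quad(\sigma\ge0),\qquad\|F_h\|_{L^2}\le Ch^{n/2-1}.$$

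Set $f_h=z\operatorname{Re}F_h$, $w=Gf_h$ and $s=(n+1)/2$. Then $\|w(t)\|_{H^{s-1}}\le Ch^{1/2}$. For either equation, write the increment caused by $\lambda f_h$ as $\lambda w+r$. Then $r$ has zero initial data and
$$(\Box+Q)r=\Theta(x,\lambda w+r),$$
where $\Theta(x,u)$ is $-b(x,u)$ or $(Q-\tilde Q)u-\tilde b(x,u)$. All supports lie in a fixed compact set.

Since $\Theta(x,0)=0$, Moser's estimate [T, Chapter 13] gives
$$\|\Theta(\cdot,u)\|_{H^\sigma}\le C_\sigma(\|u\|_\infty)\|u\|_{H^\sigma}\qquad(\sigma\ge0).$$
While $\|r\|_\infty\le1$, the energy inequality therefore yields
$$\|r(t)\|_{H^s}\le C\int_0^t\big(h^{1/2}+\|r(t')\|_{H^s}\big)\,dt'.$$
Since $s>n/2$, Gronwall's inequality gives $\|r\|_\infty\le Ch^{1/2}$, uniformly in $\lambda$. For small $h$ this closes the bootstrap. The same estimates control all higher norms of a bounded solution, so it exists smoothly up to time $T$. Finally, $(w+r)(p)\to z$. ∎

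**Proof that 1 implies 2.** Let $\mathcal F$ be the set of sources joined to $0$ by a polygonal path of sources admissible for both equations. In the version with $n\ge3$, require also that the path lie in $\|f\|_{L^2}<\delta$. If $f\in\mathcal F$, the sources $f+f_h$ of Lemma 10 lie in $\mathcal F$ for small $h$.

For $f\in\mathcal F$, the pair $(A,B)$ is matched for the backgrounds $u_f,\tilde u_f$. Proposition 6 gives, at every $p\in D$,
$$b_{zz}(p,U_f)=\tilde b_{zz}(p,\tilde U_f).$$
(Outside the corresponding set $\mathcal N$, both sides vanish.) Whenever this value is nonzero, it also gives
$$Q+b_z(p,U_f)=\tilde Q+\tilde b_z(p,\tilde U_f).$$
By Lemma 10, both statements remain true with $U_f(p)+z$ and $\tilde U_f(p)+z$, for every $z\in\mathbb R$.

Taking $f=0$ gives $b=\tilde b$ on $D\times\mathbb R$ and $Q=\tilde Q$ on $V$. This proves the gauge relation on $V\times\mathbb R$.

For general $f\in\mathcal F$ and $p\in V$, the two statements show that $b_z(p,U_f+z)-b_z(p,\tilde U_f+z)$ is constant in $z$ and vanishes somewhere. So $\tilde U_f(p)-U_f(p)$ is a period of the nonconstant function $b_z(p,\cdot)$. The periods form a discrete group. By continuity along a path from $0$, we get $U_f=\tilde U_f$ on $V$.

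It follows that $b(x,U_f)=\tilde b(x,\tilde U_f)$ throughout $I^-(B)$. Hence
$$(\Box+\tilde Q)(U_f-\tilde U_f)=(\tilde Q-Q)U_f\quad\text{on }I^-(B).$$
For $\phi\in C_c^\infty(B\cup V)$, put $\mu=(\tilde Q-Q)\tilde G^*\phi$. Then
$$\int\mu U_f=\int\phi\,(U_f-\tilde U_f)=0,\qquad G^*\mu=G^*\phi-\tilde G^*\phi.\tag{10}$$

Let $\psi_f$ be the advanced solution of $(\Box+Q+b_z(x,U_f))\psi_f=\mu$. Lemma 9, applied at the background $u_f$, gives $\psi_f=0$ on $A$ and $b_{zz}(x,U_f)\psi_f=0$ on $D$. Differentiating along a segment in $\mathcal F$, we find
$$(\Box+Q+b_z(x,U_f))\dot\psi_f=-b_{zz}(x,U_f)\,\dot U_f\,\psi_f=0,$$
because $\dot U_f\psi_f$ vanishes outside $D$. So $\psi_f=G^*\mu$ for all $f\in\mathcal F$.

By Lemma 10, each $p\in V$ has $b_{zz}(p,U_f(p))\ne0$ for some $f\in\mathcal F$. Thus $G^*\mu=0$ on $A\cup V$. By (10) and transposition, this is statement 2.

**The analytic case with small sources.** Proposition 6 gives $b=\tilde b$ on $D\times\mathbb R$, so $V=\mathcal N\cap D$. It also gives $Q=\tilde Q$ on $V$ and $v=\tilde v$ on $B\cup V$. The computation (10) holds with the formal solutions $v,\tilde v$ in place of $U_f,\tilde U_f$. Lemma 9 then gives statement 2 directly.

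**Proof that 2 implies 1.** By density, $G\rho=\tilde G\rho$ on $B\cup V$ for every $\rho\in L^2$ vanishing outside $A\cup V$. On the past set $I^-(B)$, the function $f-b(x,U_f)$ vanishes outside $A\cup V$. Hence
$$U'=\tilde G\big(f-b(x,U_f)\big)$$
equals $U_f$ on $B\cup V$.

It follows that $\tilde b(x,U')=b(x,U_f)$ on $I^-(B)$: the two sides agree on $V$, and both vanish elsewhere. So $U'$ solves the equation for $\tilde U_f$ on $I^-(B)$. By uniqueness, $U'=\tilde U_f$ there. Thus $U_f=\tilde U_f$ on $B$. ∎
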